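# A short proof of the subexponential estimate in Shirshov's height theorem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1. Summary

Let $A$ be an associative algebra with $l$ generators and an admissible polynomial identity of degree $n$. By a theorem of A. I. Shirshov, $A$ is spanned by products of a bounded number of powers of words shorter than $n$. The least such bound is the *height* of $A$. The main theorem of M. I. Kharitonov's thesis [7], which goes back to his work with A. Ya. Belov [2], estimates the height by $l\,n^{(12+o(1))\log_3 n}$.

We derive that theorem from three short lemmas (Section 2). The argument also lowers the estimate to $10\,l\,n^{\log_2 n+3}$ (Theorem 1.1). The estimates for power-free words and for the essential height, which in [2, 7] are proved separately on the way to the main theorem, become corollaries (Section 3).

### 1.2. Shirshov's height theorem and $n$-divisibility

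Throughout, $n\ge2$, and words are taken over a linearly ordered alphabet of $l$ letters. A subword consists of consecutive letters, and $|u|$ is the length of $u$.

We write $u\succ v$ if $u=wau'$ and $v=wbv'$ for some letters $a>b$. This relation persists when letters are appended to $u$ or to $v$. On words of a fixed length it is a linear order.

**Definition 1.1.** A word $W$ is *$n$-divisible* if $W=vu_1\cdots u_n$ with $u_1\succ\dots\succ u_n$.

**Definition 1.2.** The *height* $\operatorname{Ht}(W)$ is the least $h$ such that $W=z_1^{m_1}\cdots z_h^{m_h}$ with all $|z_i|<n$.

Shirshov [12] proved that the height of words that are not $n$-divisible is bounded in terms of $n$ and $l$. These words span every $l$-generated algebra with an *admissible* identity of degree $n$, meaning one in which some monomial of degree $n$ has coefficient $1$. This gives a combinatorial solution of the Kurosh problem for PI-algebras.

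### 1.3. Estimates for the height and the nilpotency degree

A. T. Kolotov [8] bounded the height by $l^{l^n}$, and Belov [1] by $2nl^{n+1}$. The first subexponential bound, $2^{87}l\,n^{12\log_3n+48}$, appeared in [2]. The thesis [7, §1.7] gives the following three estimates:

$$
\begin{aligned}
\Phi(n,l)&=2^{96}\,l\,n^{12\log_3n+36\log_3\log_3n+91},\\
\Psi(n,d,l)&=2^{27}\,l\,(nd)^{3\log_3(nd)+9\log_3\log_3(nd)+36},\\
\Upsilon(n,l)&=2\,l\,n^{3\lceil\log_3n\rceil+4}.
\end{aligned}
$$

Here $\Phi$ bounds the height. For $d\ge n$, $\Psi$ bounds the length of a word that is not $n$-divisible and contains no $d$-th power. Finally, $\Upsilon$ bounds the *essential height*, in which factors from a fixed finite set may be inserted between the powers without being counted.

I know of no other proof of a subexponential bound for the height. For the nilpotency index of nil algebras over an infinite field, M. Domokos [4] obtained a polynomial bound through invariant theory. That result does not estimate the height.

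### 1.4. Main results

Put $H(n,l)=5\,l\,n\,(2n)^{\lceil\log_2n\rceil}$.

**Theorem 1.1.** *Every word $W$ that is not $n$-divisible satisfies*
$$\operatorname{Ht}(W)<H(n,l)<10\,l\,n^{\log_2n+3}<\Phi(n,l).$$

**Corollary 1.1.** *Let $d\ge2$. Every word of length at least $10\,l\,d\,n^{\log_2n+4}$ is $n$-divisible or contains the $d$-th power of a nonempty word. For $d\ge n$ this threshold is less than $\Psi(n,d,l)$.*

**Corollary 1.2.** *Let $A$ be an $l$-generated associative algebra over a commutative ring, with an admissible identity of degree $n$. Its height and essential height over the words of length less than $n$ are less than $H(n,l)$, and $H(n,l)<\Upsilon(n,l)$. If the identity is $x^n=0$, then every product of at least $10\,l\,n^{\log_2n+5}$ generators is zero.*

### 1.5. Methods

Several ideas come from earlier work.

- V. N. Latyshev [9] used Dilworth's theorem to colour a multilinear word so that each colour is monotone. Following a suggestion of G. R. Chelnokov, Belov and Kharitonov [2] extended this to arbitrary words. They also introduced a recursion over logarithmically many lengths.
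- Our explicit colouring rule is the one in A. Seidenberg's proof [11] of the Erdős–Szekeres theorem.
- Kharitonov counted pairs of letters with two monotone coordinates in his treatment of periods of length two ([6], [7, §5.2.1]). Lemma 2.3 applies that count to the two halves of a subword.
- Lemma 2.1 is a known finite form of the Morse–Hedlund theorem [10]; see [3, Theorem 4.2] and [13, Lemma 4.1], and compare [7, Lemma 3.1.2]. We include its standard proof.

The simplification has two sources. First, we colour all occurrences of subwords and compare only disjoint ones, whereas [2, 5, 7] colour overlapping tails. Divisibility "in the tail sense" and its conversion into ordinary divisibility then disappear, and a single inequality replaces the process on tuples of tails.

Second, we cut the word according to the number of distinct subwords. A long power of a short word contributes few of these, so it needs no special treatment. This removes both the second recursion, on cyclic shifts of periods, and the algorithm that excises periodic pieces.

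## 2. Estimate of the height

### 2.1. Plan of the proof

We cut $W$ into minimal blocks containing $n$ distinct subwords of length $n$. By Lemma 2.1, each block has height at most $5$. The colouring of Lemma 2.2 lets us choose one subword from each block so that the chosen subwords form at most $n-1$ strictly increasing sequences. Lemma 2.3 bounds the length of such a sequence.

### 2.2. A periodicity property

**Lemma 2.1.** *If a word $V$ has fewer than $n$ distinct subwords of length $n$, then $\operatorname{Ht}(V)\le4$.*

*Proof.* A word of length at most $2n-2$ has height at most $2$. So let $V=v_1\cdots v_{M+n-1}$, where the $v_i$ are letters and $M\ge n$.

Write $V_{i,j}$ for the subword of length $j$ starting at position $i$. For $0\le j\le n$, let $P_j$ be the number of distinct words among $V_{1,j},\dots,V_{M,j}$. Deleting the last letter maps the words counted by $P_{j+1}$ onto those counted by $P_j$. Hence
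$$1=P_0\le P_1\le\dots\le P_n<n,$$
and for some $j<n$ this map is a bijection. For this $j$ and all $i,i'\le M$,
$$V_{i,j}=V_{i',j}\ \Longrightarrow\ V_{i,j+1}=V_{i',j+1}\ \Longrightarrow\ v_i=v_{i'}\ \text{ and }\ V_{i+1,j}=V_{i'+1,j}.\tag{1}$$

Since $P_j<n$, we have $V_{s,j}=V_{t,j}$ for some $1\le s<t\le n$. Iterating (1) gives $v_{s+r}=v_{t+r}$ for $0\le r\le M-t$. Thus $v_s\cdots v_M=z^mz'$, where $|z'|<|z|=t-s<n$. Therefore
$$V=(v_1\cdots v_{s-1})\cdot z^m\cdot z'\cdot(v_{M+1}\cdots v_{M+n-1})$$
has height at most $4$. ∎

### 2.3. A colouring of Dilworth type

For the rest of Section 2, fix a word $W$ that is not $n$-divisible.

**Definition 2.1.** A *fragment* is an occurrence of a nonempty subword at a specified position of $W$. Fragments are compared as words. A *row* is a sequence of fragments, each lying entirely to the left of the next. The *colour* of a fragment $u$ is the largest number of terms in a row $u_1\succ\dots\succ u_r$ whose last fragment is $u$.

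**Lemma 2.2.** *There are at most $n-1$ colours. A row of fragments of equal length and equal colour is non-decreasing.*

*Proof.* Suppose there is a row $u_1\succ\dots\succ u_n$. Extend each fragment to the right until it meets the next one, and extend $u_n$ to the end of $W$. The inequalities persist, so $W$ is $n$-divisible, a contradiction. This proves the first claim.

If $u$ lies entirely to the left of $v$ and $u\succ v$, then $v$ can be appended to any decreasing row ending with $u$. So $v$ has a larger colour than $u$. Since words of equal length are linearly ordered, the second claim follows. ∎

### 2.4. Increasing rows

**Notation 2.1.** Let $F(k)$ be the largest number of terms in a strictly increasing row of fragments of length $k$. Clearly $F(1)\le l$.

**Lemma 2.3 (Main).** *For all $a,b\ge1$,*
$$F(a+b)\le(n-1)\bigl(F(a)+F(b)\bigr).$$
*Consequently, $F(k)\le l\,(2n)^s$ whenever $k\le2^s$, for $s=0,1,2,\dots$*

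*Proof.* Take a row $x_1y_1\prec x_2y_2\prec\cdots$ with $|x_i|=a$ and $|y_i|=b$. Fix a colour, and keep only the terms in which the fragment $y_i$ has that colour.

Along the kept terms, the $x_i$ are non-decreasing because the order is lexicographic. The $y_i$ are non-decreasing by Lemma 2.2. Hence $x_i$ changes its value at most $F(a)-1$ times, and $y_i$ at most $F(b)-1$ times. At every step at least one of them changes, so at most $F(a)+F(b)$ terms are kept. Summing over the colours gives the inequality.

The last assertion follows by induction on $s$: for $k\ge2$, take $a=\lceil k/2\rceil$ and $b=\lfloor k/2\rfloor$. ∎

### 2.5. Completion of the proof of Theorem 1.1

Cut off the shortest prefix of $W$ that contains $n$ distinct subwords of length $n$, and repeat on the remainder for as long as possible. This gives
$$W=B_1B_2\cdots B_NR.$$
Lemma 2.1 applies to $R$, and to each $B_i$ with its last letter removed. Hence $\operatorname{Ht}(W)\le5N+4$.

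Each block $B_i$ contains $n$ fragments of length $n$ that are distinct as words. Two of them have the same colour $c_i$. Call them $u_i\prec u_i'$; they are allowed to overlap.

If $i<j$ and $c_i=c_j$, then $u_i'$ lies entirely to the left of $u_j$, and Lemma 2.2 gives
$$u_i\prec u_i'\preceq u_j.$$
So the fragments $u_i$ of any one colour form a strictly increasing row. It follows that $N\le(n-1)F(n)$. By Lemma 2.3,
$$\operatorname{Ht}(W)\le5(n-1)F(n)+4<5\,l\,n\,(2n)^{\lceil\log_2n\rceil}=H(n,l).\tag{2}$$

Since $2^{\lceil\log_2n\rceil}<2n$, we have
$$H(n,l)<10\,l\,n^{\lceil\log_2n\rceil+2}<10\,l\,n^{\log_2n+3}.\tag{3}$$
The last quantity is less than $\Phi(n,l)$, because $\log_2n<2\log_3n$ and $\log_3\log_3n>-1$ for $n\ge2$. **Theorem 1.1 is proved.** ∎

## 3. Estimates of the nilpotency index and the essential height

### 3.1. Occurrence of powers

*Proof of Corollary 1.1.* Suppose $W$ is not $n$-divisible and contains no $d$-th power. By Theorem 1.1, it is a product of fewer than $H(n,l)$ words $z^m$ with $0<|z|<n$. Each exponent $m$ is less than $d$, so
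$$|W|<nd\,H(n,l)<10\,l\,d\,n^{\log_2n+4}.$$
Since $nd\ge4$, we have $\Psi(n,d,l)>2^{27}l\,(nd)^{3\log_3(nd)+36}$, which exceeds this bound. ∎

### 3.2. Passage to algebras

*Proof of Corollary 1.2.* We recall Shirshov's reduction to words. Choose a monomial of degree $n$ with coefficient $1$ in the identity. Replace each variable by a sum of as many new variables as its degree in that monomial. By inclusion–exclusion, the terms that contain all $n$ new variables again form an identity. After renumbering, it reads
$$x_1\cdots x_n=\sum_{\sigma\ne1}\alpha_\sigma\,x_{\sigma(1)}\cdots x_{\sigma(n)}.$$

Let $u_1\succ\dots\succ u_n$ and $\sigma\ne1$. The first index $i$ moved by $\sigma$ satisfies $\sigma(i)>i$, so
$$vu_{\sigma(1)}\cdots u_{\sigma(n)}\prec vu_1\cdots u_n.$$
Thus an $n$-divisible word equals, in $A$, a linear combination of smaller words of the same length. By induction, every word is a linear combination of words of the same length that are not $n$-divisible.

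Theorem 1.1 now bounds the height of $A$, and the essential height does not exceed the height. To compare with $\Upsilon$, put $t=\lceil\log_3n\rceil\ge1$. Then $\lceil\log_2n\rceil\le2t$ and $n^{t+2}\ge8$, so (3) gives
$$H(n,l)<10\,l\,n^{2t+2}<2\,l\,n^{3t+4}=\Upsilon(n,l).$$

If the identity is $x^n=0$, every word containing an $n$-th power vanishes. The last claim therefore follows from Corollary 1.1 with $d=n$. ∎

## 4. Further improvement of the height estimates

The question raised in [2] and [7, §7.1], whether the height is bounded by a polynomial in $n$ and $l$, is not settled here. The only superpolynomial loss in our proof comes from iterating Lemma 2.3. By (2), a polynomial bound for $F(n)$, valid for all words that are not $n$-divisible, would give a polynomial bound for the height.
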